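\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Or}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\tu}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sm}[1]{\Pi^s_{#1}(\widetilde G)}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Genuine small representations]{Genuine Small Representations of a Nonlinear Double Cover: All Real Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
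Let $\tu G$ be the nonlinear double cover of a real form of a simply connected simple complex group. We classify the genuine irreducible representations of $\tu G$ with maximal $\tau$-invariant at every regular half-integral infinitesimal character. Each has an irreducible associated variety. The map $\pi\mapsto(\chi_\pi,\AV(\pi))$ is a bijection onto an explicit set of pairs, except in two series of cases, where it is two-to-one. This extends a theorem of Tsai on split simply laced groups at $\rho/2$ and proves her conjecture for type $E$. The main tool is a reciprocity law for $\tu K$-multiplicities, which also gives a closed formula for the $\tu K$-types at $\rho/2$ in split type $E$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G_\C$ is a simply connected simple complex Lie group and $G$ is a real form of it that is not simply connected. Then $\pi_1(G)$ is $\Z$ or $\Z/2$, so $G$ has exactly one connected double cover $\tu G$, and this cover is not linear \cite{A}. The groups in question are the split groups, $SU(p,q)$, $Spin(u,v)$ with $u,v\ge2$, $Spin^*(2n)$, $E_{6(2)}$, $E_{6(-14)}$, $E_{7(-5)}$, $E_{7(-25)}$ and $E_{8(-24)}$. A representation of $\tu G$ is \emph{genuine} if the kernel of the covering acts by its nontrivial character.

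Following Tsai \cite{Ts1}, call an irreducible representation with regular infinitesimal character \emph{small} if its $\tau$-invariant is maximal. Let $\Sm\lambda$ be the set of genuine small representations with infinitesimal character $\lambda$. The associated variety of their common annihilator is the closure of a nilpotent orbit $\Or_\lambda$. For $G$ split and simply laced and $\lambda=\rho/2$, Tsai studied the map
\[
\xi:\pi\longmapsto(\chi_\pi,\AV(\pi))
\]
to pairs consisting of a genuine central character and a real form of $\Or_\lambda$. She proved that $\xi$ is bijective in types $A_{n-1}$ with $4\nmid n$ and $D_{2m}$, and surjective in types $E_6$ and $E_8$ \cite[Theorem 1.2]{Ts1}. She conjectured that it is bijective in type $E$.

We determine $\xi$ for every $G$, split or not and simply laced or not, and for every regular half-integral $\lambda$. The closest earlier results are the following.

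\begin{enumerate}
\item[1.] The number of elements of $\Sm{\rho/2}$ in split type $E$ was found in \cite{Ts2}.

\item[2.] For $Spin(u,v)$ with $u+v$ even, Barbasch and Tsai \cite{BT} classified the genuine unipotent representations attached to the orbits $[3\,2^{2k}\,1^{l}]$ and computed their $\tu K$-types. Loke and Savin \cite{LS1} treated odd orthogonal groups, and Lucas \cite{Lu} treated $SL(n,\R)$. The recent paper \cite{Ts3} studies $\Sm{\rho/2}$ and the lift of the trivial representation in nonsplit type $D$, and defers the nonsplit groups of types $A$ and $E$.

\item[3.] Losev and Yu \cite{LY} classify Harish-Chandra modules over quantizations of orbits whose boundary has codimension at least $4$, with partial results for nonlinear exceptional groups. Our classification overlaps with theirs for such orbits, but uses other methods. It needs no assumption on the boundary, which has codimension $2$ for $SU(m,m)$, $Spin^*(4m)$ and $E_{7(-25)}$, among others.

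\item[4.] For split groups at $\rho/2$, the $\tu K$-types have multiplicity one \cite{LS2}. For $E_8$, Adams, Huang and Vogan \cite{AHV} predicted them in terms of sections of a line bundle on the orbit, and these sections were computed in \cite{BGM}.
\end{enumerate}

The paper is organized as follows. Section 2 collects the facts that we quote. Section 3 contains general results on coherent families of small representations. In Section 4 we count the small representations of a split simply laced group at an arbitrary regular infinitesimal character. Write $\Delta(\lambda)$ for the system of integral roots of $\lambda$.

\begin{theorem}\label{t:split}
Let $G$ be split and simply laced, and let $\lambda$ be regular. If $\Delta(2\lambda)$ has a set of simple roots disjoint from $\Delta(\lambda)$, then $\Sm\lambda$ has exactly $2^c$ elements with each genuine central character, where $c$ is the corank modulo $2$ of the Cartan matrix of $\Delta(2\lambda)$. Otherwise $\Sm\lambda$ is empty.
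\end{theorem}

A root is \emph{metaplectic} if it is long or if $G$ has type $G_2$. In the simply laced types all roots count as long. We call $\lambda$ \emph{half-integral} if $\la\lambda,\alpha^\vee\ra$ lies in $\frac12\Z$ for metaplectic $\alpha$ and in $\Z$ for all other $\alpha$. All the infinitesimal characters in \cite[Table 1]{Ts1} are half-integral.

Section 5 treats simply laced groups of equal rank by means of the following reciprocity law. Let $\tu K$ be a maximal compact subgroup of $\tu G$, and let $F_\mu$ be its irreducible representation of highest weight $\mu-\rho_c$.

\begin{theorem}\label{t:rec}
Let $G$ be simply laced with a compact Cartan subgroup, and let $\Lambda_0^+$ be the set of $\tu K$-dominant Harish-Chandra parameters of genuine discrete series. The genuine small representations with half-integral infinitesimal character are the values on $\Lambda_0^+$ of finitely many coherent families $X$ satisfying
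\[
X(\lambda)\otimes F_\mu\cong X(\mu)\otimes F_\lambda\qquad(\lambda,\mu\in\Lambda_0^+)
\]
as representations of $\tu K$.
\end{theorem}

Section 6 completes the proof of our main theorem. Let $\mathcal Z_\lambda$ be the set of central characters of genuine fundamental series (discrete series, if the ranks of $G$ and $K$ agree) with infinitesimal character $\lambda$. Put
\[
\mathcal P_\lambda=\mathcal Z_\lambda\times\{\text{real forms of }\Or_\lambda\}.
\]

\begin{theorem}\label{t:main}
Let $\lambda$ be regular and half-integral.
\begin{enumerate}
\item[(a)] The central characters occurring in $\Sm\lambda$ are exactly those in $\mathcal Z_\lambda$.
\item[(b)] For $\pi\in\Sm\lambda$, the variety $\AV(\pi)$ is the closure of a single real form of $\Or_\lambda$.
\item[(c)] The map $\xi:\Sm\lambda\to\mathcal P_\lambda$ is bijective, unless $G=SL(4k,\R)$, or $G=Spin(2a+1,2b+1)$ with $a\ge b\ge1$ and $\Delta(\lambda)=D_{a+1}\times D_b$. In these cases $\xi$ is two-to-one onto half of $\mathcal P_\lambda$.
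\end{enumerate}
\end{theorem}

For split simply laced $G$, Theorem \ref{t:split} and part (a) show that $\mathcal Z_{\rho/2}$ contains every genuine central character. Thus Theorem \ref{t:main} contains Theorem 1.2 and Conjecture 7.2 of \cite{Ts1}. Half-integrality cannot be dropped: for $SL(2,\R)$ and $\la\lambda,\alpha^\vee\ra\notin\frac12\Z$, the principal series are small and have reducible associated variety.

Finally, Section 7 derives from the reciprocity law one formula for the $\tu K$-types of all of $\Sm{\rho/2}$ in split types $D_{2m}$, $E_6$, $E_7$ and $E_8$. We do not address unitarity.

\section{Invariants and Coherent Families}

Let $\theta$ be a Cartan involution and $K=G^\theta$. A tilde denotes the inverse image in $\tu G$. Fix a Cartan subalgebra $\mf h$ of the complexified Lie algebra $\mf g$, with roots $\Delta$, Weyl group $W$, root lattice $R$ and weight lattice $P$. The Weyl group $W(\lambda)$ of $\Delta(\lambda)$ equals $\{w\in W: w\lambda-\lambda\in R\}$. All representations of $\tu G$ below are genuine.

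\subsection{Coherent families}
We refer to \cite{SV} and \cite[Chapter VII]{KV}. Let $\lambda$ be regular and $\Lambda=\lambda+P$. Let $\Delta^+(\lambda)$ be the set of integral roots positive on $\lambda$, and let $\Lambda^+$ be the set of $\mu\in\Lambda$ on which these roots are positive.

A virtual representation with infinitesimal character $\lambda$ is the value $X(\lambda)$ of a unique coherent family $X$ on $\Lambda$. If $X(\lambda)$ is irreducible, then so is $X(\mu)$ for all $\mu\in\Lambda^+$. These \emph{members} of $X$ have the same $\tau$-invariant and the same associated variety. The central character of $X(\mu)$ is that of $X(\lambda)$ multiplied by $e^{\mu-\lambda}$. We call $X$ \emph{small} if its members are small, and we call the set of its members a \emph{class}. The classes partition the small representations.

The members of $X$ with infinitesimal character $\lambda$ are the $X(w\lambda)$ with $w$ in
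\[
\Omega=\{w\in W: w\Lambda^+=\Lambda^+\}.
\]
The map $w\mapsto w\lambda-\lambda$ embeds $\Omega$ in $P/R$.

A family is \emph{skew} if $X(w\mu)=\sgn(w)X(\mu)$ for all $w\in W(\lambda)$. The small families form a basis of the space of skew families. Indeed, translation to the wall of a simple integral root $\alpha$ kills the irreducible modules having $\alpha$ in their $\tau$-invariant, and takes the others to distinct irreducible modules. For any family $X$, the family
\[
\Alt X=\sum_{w\in W(\lambda)}\sgn(w)\,X\circ w
\]
is skew, and this operation preserves central characters.

\subsection{Associated varieties}\label{s:av}
Put $d(\lambda)=\frac12(|\Delta|-|\Delta(\lambda)|)$. An irreducible module with infinitesimal character $\lambda$, regular or not, has Gelfand--Kirillov dimension at least $d(\lambda)$. Equality holds exactly when $\lambda$ is regular and the module is small. The annihilator is then the maximal ideal with this infinitesimal character. The orbit $\Or_\lambda$ has dimension $2d(\lambda)$ and Springer representation $j_{W(\lambda)}^W(\sgn)$. See \cite{J} and \cite[\S\S2--3]{Ts1}.

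We identify the real forms of $\Or_\lambda$ with the $K_\C$-orbits on $\Or_\lambda\cap(\mf g/\mf k)^*$. They are Lagrangian in $\Or_\lambda$. For small $\pi$, the variety $\AV(\pi)$ is a union of closures of real forms, and it is irreducible if the boundary of $\Or_\lambda$ has codimension at least $4$ \cite{V2}.

Table 1 lists the integral root systems that we shall meet. In the exceptional types $\Or_\lambda$ is the only orbit of its dimension. The Springer correspondence in the classical types and the numbers of real forms are taken from \cite[Chapters 9--10]{CM}. For $Spin(2q+2,2q)$ the number is $3$, as for $Spin(4,2)=SU(2,2)$, and not $2$ as printed in \cite[Table 2]{Ts1}.

\begin{table}[ht]
\caption{}
\footnotesize
\begin{tabular}{llll}
$G$&$\Delta(\lambda)$&$\Or_\lambda$&real forms\\\hline
$SU(p,q)$, $p\ge q$&$A_{p-1}\times A_{q-1}$&$[2^q\,1^{p-q}]$&$q+1$\\
$Spin^*(2n)$, $r=\lfloor n/2\rfloor$&$A_{n-1}$&$[2^{2r}\,1^{2n-4r}]$&$r+1$\\
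$Spin(2p,2q)$, $p\ge q$&$D_p\times D_q$&$[3\,2^{2q-2}\,1^{2p-2q+1}]$&$3$ ($4$ if $p=q$)\\
$E_{6(2)}$&$A_5\times A_1$&$3A_1$&2\\
$E_{6(-14)}$&$D_5$&$2A_1$&3\\
$E_{7(7)}$&$A_7$&$4A_1$&2\\
$E_{7(-5)}$&$D_6\times A_1$&$(3A_1)'$&2\\
$E_{7(-25)}$&$E_6$&$(3A_1)''$&4\\
$E_{8(8)}$&$D_8$&$4A_1$&1\\
$E_{8(-24)}$&$E_7\times A_1$&$3A_1$&2\\\hline
$Spin(u,v)$, $u>v$, $u+v=2n+1$&$B_k\times B_{n-k}$, $k=\lfloor v/2\rfloor$&$[2^{2k}\,1^{2n+1-4k}]$&$1$ ($2$ if $v$ even)\\
$Sp(2n,\R)$, $n\ge2$&$D_n$&$[2\,1^{2n-2}]$&2\\
$F_{4(4)}$&$C_4$&$A_1$&1\\
$G_{2(2)}$&$A_1\times A_1$&$\tu A_1$&1\\\hline
$SL(2m,\R)$, $m\ge 2$&$A_{m-1}\times A_{m-1}$&$[2^m]$&2\\
$SL(2m+1,\R)$&$A_m\times A_{m-1}$&$[2^m\,1]$&1\\
$Spin(2a+1,2b+1)$, $a\ge b$&$D_{a+1}\times D_b$&$[3\,2^{2b-2}\,1^{2a-2b+3}]$&2\\
$Spin(2a+1,2b+1)$, $a>b$&$D_a\times D_{b+1}$&$[3\,2^{2b}\,1^{2a-2b-1}]$&1\\
$E_{6(6)}$&$A_5\times A_1$&$3A_1$&1
\end{tabular}
\end{table}

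For a $\tu K$-module $N$, let $\Cone(N)$ be the asymptotic cone of the set of $\mu$ such that $F_\mu^*$ occurs in $N$. Tensoring $N$ with a nonzero finite-dimensional module moves highest weights a bounded distance, so it does not change $\Cone(N)$.

\begin{lemma}\label{l:cone}
For a Harish-Chandra module $\pi$, $\Cone(\pi)$ is the union of the cones $\Cone(\C[Y])$ over the irreducible components $Y$ of $\AV(\pi)$. As $Y$ runs over the closures of the real forms of one complex orbit, the polyhedral cones $\Cone(\C[Y])$ all have the same dimension.
\end{lemma}

\begin{proof}
The module $\operatorname{gr}\pi$ has a finite equivariant filtration whose subquotients $N$ are torsion free over $\C[Y']$, for irreducible invariant subvarieties $Y'\subseteq\AV(\pi)$. Every component occurs among the $Y'$. Let $U$ be a maximal unipotent subgroup of $\tu K_\C$. Then $N^U$ is a nonzero finitely generated torsion free module over the finitely generated domain $\C[Y']^U$, so $\Cone(N)=\Cone(\C[Y'])$. This cone grows with $Y'$, and the first statement follows.

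The dimension of $\Cone(\C[Y])$ is the rank of the $K_\C$-variety $Y$. Timashev and Zhgoon \cite[Theorem 3]{TZ} proved that all invariant irreducible Lagrangian subvarieties of a Hamiltonian variety of a connected reductive group have the same rank. Apply this to $K_\C$ acting on the complex orbit.
\end{proof}

\subsection{Regular characters}
Irreducible representations with regular infinitesimal character are the Langlands quotients $J(\gamma)$ of standard modules $I(\gamma)$, indexed by conjugacy classes of regular characters $\gamma=(\tu H,\Gamma,\overline\gamma)$. For a real root $\alpha$, let $\tu m_\alpha\in\tu H$ be the usual lift of $\alpha^\vee(-1)$. We use the following facts from \cite{ABPTV} and \cite{AT}.
\begin{enumerate}
\item[(M1)] For an imaginary root $\alpha$, the number $\la\overline\gamma,\alpha^\vee\ra$ lies in $\frac12+\Z$ if $\alpha$ is noncompact and metaplectic, and in $\Z$ otherwise.
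\item[(M2)] A metaplectic real root $\alpha$ satisfies the parity condition if and only if $\la\overline\gamma,\alpha^\vee\ra\in\frac12+\Z$. For any other real root, $\tu m_\alpha$ is central in $\tu H$, and the parity condition prescribes $\Gamma(\tu m_\alpha)$ in terms of $\overline\gamma$.
\item[(M3)] For metaplectic real roots $\alpha$ and $\beta$, the commutator of $\tu m_\alpha$ and $\tu m_\beta$ is $(-1)^{\la\alpha,\beta^\vee\ra}$.
\item[(M4)] If $G$ is simply laced, a genuine irreducible representation of $\tu H$ is determined by its differential and its restriction to $Z(\tu G)$.
\end{enumerate}

\subsection{Crossing a wall}
Let $X$ be a family with irreducible members. By a \emph{chamber} we mean an open Weyl chamber $C$ on which $\Delta^+(\lambda)$ is positive. For $\mu\in\Lambda$ with $\operatorname{Re}\mu\in C$ we have $X(\mu)=J(\gamma_\mu)$, where the $\gamma_\mu$ live on one Cartan subgroup $\tu H_C$ and differ by tensoring with weights in $P$. Identify the complexified Lie algebra of $H_C$ with $\mf h$ so that $\overline\gamma_\mu=\mu$. Then $\theta$ becomes an involution $\theta_C$ of $\mf h^*$.

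\begin{theorem}[{Vogan \cite[4.8, 4.9, 4.12]{V1}}]\label{t:wall}
Let $\alpha$ be a simple root for $C$.
\begin{enumerate}
\item[(a)] Suppose that $\alpha$ is nonintegral. If $\alpha$ is imaginary, or is real and satisfies the parity condition, then $\theta_{s_\alpha C}=s_\alpha\theta_C$. Otherwise $\theta_{s_\alpha C}=\theta_C$, and the regular characters on the two chambers differ by weights in $P$.
\item[(b)] Suppose that $\alpha$ is integral. Then $\alpha$ lies in the $\tau$-invariant if and only if it is compact imaginary, or complex with $\theta_C\alpha$ negative, or real and satisfies the parity condition.
\end{enumerate}
\end{theorem}

\section{Small Families of $\tu G$}

\begin{definition}
The family $X$ is \emph{open} at $C$ if $H_C$ is maximally split and $\theta_C$ takes each positive root that is not imaginary to a negative root.
\end{definition}

Equivalently, the positive system comes from a minimal parabolic subgroup. All pairs of this kind, consisting of a Cartan subgroup and a positive system, are conjugate under $G$.

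\begin{lemma}\label{l:open}
Every small family is open at some chamber. At such a chamber, no metaplectic real simple root is integral.
\end{lemma}

\begin{proof}
Choose $C$ to maximize the number of positive roots made negative by $\theta_C$. Suppose that a simple root $\alpha$ is noncompact imaginary, or complex with $\theta_C\alpha>0$. By Theorem \ref{t:wall}(b) it is nonintegral. By part (a), passing to $s_\alpha C$ increases the number by $1$ or $2$, respectively, which is impossible.

So each simple root is compact imaginary or is made negative by $\theta_C$. Hence $\theta_C$ makes negative every positive root outside the span of the imaginary simple roots. In particular all imaginary roots are compact, and $X$ is open at $C$. The last statement follows from (M2) and Theorem \ref{t:wall}(b).
\end{proof}

We next give a lower bound. The method of counting by the multiplicity of the sign character comes from \cite{BV} and \cite{Ts1}. Let $\gamma$ be a regular character of the fundamental Cartan subgroup, with $\overline\gamma=\lambda$ and central character $\chi$. For a set $S$ of strongly orthogonal noncompact imaginary roots, let $H_S$ be the corresponding Cayley transform. Call $S$ \emph{even} if the only real roots of $H_S$ are $\pm S$, and every $w\in W(\lambda)$ preserving $\pm S$ fixes the polynomial $\prod_{\alpha\in S}\alpha$. The empty set is even.

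\begin{lemma}\label{l:lower}
Let $S_1,\dots,S_k$ be even sets such that no two of the $\pm S_i$ are $W$-conjugate. Then $\Sm\lambda$ has at least $k$ elements with central character $\chi$.
\end{lemma}

\begin{proof}
Let $S$ be even. A Cayley transform of $\gamma$ through $S$ has the same infinitesimal and central characters as $\gamma$. Let $I_S$ be the coherent family of its standard module. By the formulas for discrete series and induced characters, the character of $I_S(\mu)$ at $\exp x$, for small regular $x\in\operatorname{Lie}H_S$, is
\[
c(x)\sum_{w\in W(G,H_S)}\sgn_i(w)\,e^{\la w\mu,x\ra}.
\]
Here $c(x)\ne0$ is independent of $\mu$, and $\sgn_i(w)$ is the sign by which $w$ acts on the product of the positive imaginary roots. In the corresponding expression for $(\Alt I_S)(\lambda)$, the coefficient of $e^\lambda$ is
\[
\sum_{w\in W(G,H_S)\cap W(\lambda)}\sgn_i(w)\sgn(w).
\]
Each such $w$ fixes the product of the positive real roots, since $S$ is even. It also fixes the product of the positive complex roots, which up to sign has one factor $\alpha\cdot\theta\alpha$ for each set $\{\pm\alpha,\pm\theta\alpha\}$. Hence $\sgn(w)=\sgn_i(w)$, and the character of $(\Alt I_S)(\lambda)$ is nonzero on $\tu H_S$.

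This character vanishes on any Cartan subgroup that is not conjugate to $H_S$ and whose split rank is at most that of $H_S$. The $H_{S_i}$ are pairwise nonconjugate, so the skew families $\Alt I_{S_i}$ are linearly independent.
\end{proof}

Write $\mathcal R$ for the Euler characteristic of cohomological induction. It takes coherent families to coherent families and can be performed in stages. A \emph{fundamental family} is one obtained by applying $\mathcal R$, for a $\theta$-stable Borel subalgebra, to a coherent family of genuine characters of the fundamental Cartan subgroup.

\begin{proposition}\label{p:fund}
Let $G$ be simply laced and $\lambda$ half-integral. Every small family $X$ on $\lambda+P$ is a rational combination of families $\Alt\mathcal D$, where $\mathcal D$ is fundamental and has the same central characters as $X$. Consequently Theorem \ref{t:main}(a) holds for $G$.
\end{proposition}

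\begin{proof}
Since $\Alt X=|W(\lambda)|X$, the family $X$ is a combination of families $\Alt I$, where $I(\lambda)$ is a standard module with the central character of $X(\lambda)$. Let $H$ be the Cartan subgroup of $I(\lambda)$, and let $L$ be the centralizer of $\operatorname{Lie}(H\cap K)$. The roots of $L$ are the real roots of $H$. By \cite[Chapter XI]{KV}, $I(\mu)$ is obtained, up to sign, by applying $\mathcal R$ to the principal series of $\tu L$ induced from $\Gamma'\otimes e^{\mu-\lambda}$. Here $\Gamma'$ is a genuine irreducible representation of $\tu H$ with differential $\lambda-\rho(\mf u)$, and $\mf l+\mf u$ is a $\theta$-stable parabolic subalgebra.

Suppose that some real root $\alpha$ is integral. By (M4), the $s_\alpha$-conjugate of $\Gamma'\otimes e^{\mu-\lambda}$ is $\Gamma'\otimes e^{s_\alpha\mu-\lambda}$. Hence $I\circ s_\alpha=I$ and $\Alt I=0$.

Otherwise the real roots are mutually orthogonal up to sign, because a root that is a sum of two nonintegral roots is integral. The group $\tu L$ is connected, since $\tu L\cap\tu K$ is the centralizer of a torus in $\tu K$. So $\tu L$ is a commuting product of a connected abelian group and copies of the double cover of $SL(2,\R)$. In the Grothendieck group, a genuine principal series of that double cover with parameter $\nu\in\frac12+\Z$ is the sum of the Verma modules of lowest weight $\epsilon\nu+1$ and highest weight $\epsilon\nu-1$. The sign $\epsilon$ is constant along a coherent family. Induction in stages now expresses $I$ as a combination of fundamental families.

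It follows that the central character of $X(\lambda)$ lies in $\mathcal Z_\lambda$. Conversely, each element of $\mathcal Z_\lambda$ occurs, by Lemma \ref{l:lower} with $S=\emptyset$.
\end{proof}

Now let $G$ be of any type, with a compact Cartan subgroup $T\subseteq K$, and take $\mf h=\mf t$. The differentials of the genuine characters of $\tu T$ form a coset $\Lambda_0$ of $P$, which is half-integral by (M1). Fix a system of positive integral roots, and hence $\Lambda_0^+$. A small family $X$ on $\Lambda_0$ is \emph{normalized} if $X(\mu)$ has central character $e^{\mu-\rho}$. This is the central character of the discrete series with parameter $\mu$.

\begin{lemma}\label{l:norm}
Let $\lambda$ be regular. The map $\mu\mapsto e^{\mu-\rho}|_{Z(\tu G)}$ is a bijection from $W\lambda\cap\Lambda_0^+$ to $\mathcal Z_\lambda$. Each $\pi\in\Sm\lambda$ with $\chi_\pi\in\mathcal Z_\lambda$ equals $X(\mu)$ for a unique normalized $X$ and a unique $\mu\in W\lambda\cap\Lambda_0^+$.
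\end{lemma}

\begin{proof}
We have $Z(G)=Z(G_\C)$. So two elements $\mu$ and $w\mu$ of $W\lambda\cap\Lambda_0$ give the same central character exactly when $w\mu-\mu\in R$, that is, when $w\in W(\mu)$. This proves the first statement. For the second, $\chi_\pi$ determines $\mu$, and $X$ is the coherent family with value $\pi$ at $\mu$.
\end{proof}

\section{$\Sm\lambda$ for Split Groups}\label{s:split}

Let $G$ be split and simply laced, let $\lambda$ be regular, and put $\Delta'=\Delta(2\lambda)$. By (M1) and (M2), a root outside $\Delta'$ is never imaginary and never satisfies the parity condition. Thus $\theta_C$ depends only on the chamber of $\Delta'$ containing $C$.

In this section, chambers and simple roots refer to $\Delta'$. Each wall of such a chamber is a wall of a Weyl chamber inside it, so Theorem \ref{t:wall} still applies. Call a chamber \emph{large} if none of its simple roots is integral.

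\begin{proposition}\label{p:large}
Fix a genuine central character $\chi$. A small family $X$ for which $X(\lambda)$ has central character $\chi$ is open at exactly one chamber $C_X$. The map $X\mapsto C_X$ is a bijection from these families onto the large chambers. If large chambers exist, there are $2^c$ of them.
\end{proposition}

\begin{proof}
By (M4), for each chamber $C$ there is exactly one family $X_C$ with irreducible members that has $\theta_C=-1$ and central character $\chi$ at $\lambda$. By Lemma \ref{l:open}, every small family is of this form, and $X_C$ can be small only if $C$ is large.

Let $C$ be large. For a set $S$ of orthogonal simple roots put $w_S=\prod_{\alpha\in S}s_\alpha$. Crossing these walls in turn, we find for $X_C$ that
\begin{equation}\label{e:wS}
\theta_{w_SC}=-w_S.
\end{equation}

The integral roots are the roots of even height in $\Delta'$. The simple integral roots are therefore the roots $\beta=\alpha_0+\sum_{\alpha\in S}\alpha$, where $S$ consists of one or three neighbors of the simple root $\alpha_0$. Indeed, these roots are indecomposable. In a component of type $D$ or $E$ their number equals the rank, and in type $A$ each positive root of even height is a sum of them.

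Now $\beta=w_S\alpha_0$ is simple for $w_SC$, and \eqref{e:wS} takes it to $-\alpha_0$. This root is negative for $w_SC$ and differs from $-\beta$. So $\beta$ lies in the $\tau$-invariant, and $X_C$ is small.

It remains to list the large chambers. Let $R'\subseteq P'$ be the root and weight lattices of $\Delta'$. For $w\in W(\Delta')$, the simple roots of $wC$ are all nonintegral exactly when $w\lambda-\lambda\in P'$. On the group of such $w$, the map $w\mapsto w\lambda-\lambda$ is a homomorphism to $(P'\cap\frac12R')/R'$ with kernel $W(\lambda)$. The target is the kernel of the Cartan matrix modulo $2$, so it has order $2^c$. Hence there are at most $2^c$ large chambers.

The elements of the target are the sums $\frac12\sum_{\alpha\in S}\alpha$, where each simple root has an even number of neighbors in $S$. (These sets form the group $R_D$ of \cite{Ts1}.) Such an $S$ is orthogonal, since a forest with an edge has a vertex of degree one. The element $w_S$ maps to $\frac12\sum_{\alpha\in S}\alpha$, and $w_SC$ is reached from $C$ through nonintegral walls. So the large chambers are precisely the $2^c$ chambers $w_SC$. By \eqref{e:wS}, $X_C$ is open at none of them except $C$.
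\end{proof}

This proves Theorem \ref{t:split}.

\section{$\Sm\lambda$ for Groups of Equal Rank}\label{s:equal}

In this section $G$ is simply laced with a compact Cartan subgroup $T$. By (M1), the integral roots of $\Lambda_0$ are the compact roots, so the integral Weyl group is $W_K$. The weight $\rho_c$ is integral on compact coroots and $2\rho_c\in P$. It is therefore a weight of a cover of $K$ of degree at most $2$, that is, $\rho_c\in P\cup\Lambda_0$. Hence $F_\mu$ is a representation of $\tu K$ for all $\mu\in\Lambda_0^+$.

\subsection{Reciprocity}

\begin{proof}[Proof of Theorem \ref{t:rec}]
By Proposition \ref{p:fund} and Lemma \ref{l:norm}, the representations in question are the members of the normalized families. Let $X$ be one of these families.

For a Weyl chamber $C$, let $\mathcal D_C$ be the fundamental family on $\Lambda_0$ whose value at $\mu\in C$ is the discrete series with parameter $\mu$. Any fundamental family on $\Lambda_0$ is $\pm\mathcal D_C\circ w$ for some $w\in W$ preserving $\Lambda_0$. If its central characters are those of $X$, then $w\in W_K$. Thus $X=\sum_Cc_C\Alt\mathcal D_C$.

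Let $Q_C(x)$ be the number of ways to write $x=\sum(n_\beta+\frac12)\beta$ with integers $n_\beta\ge0$, where $\beta$ runs over the noncompact roots positive on $C$. Blattner's formula for Euler characteristics \cite[Chapter V]{KV} gives, for all $\lambda\in\Lambda_0$,
\begin{equation}\label{e:blattner}
[\mathcal D_C(\lambda):F_\nu]=\sum_{w\in W_K}\sgn(w)\,Q_C(w\nu-\lambda).
\end{equation}
Put $a_\nu=\sum_{w\in W_K}\sgn(w)e^{w\nu}$, and let a bar denote $e^x\mapsto e^{-x}$. Define a linear form $q$ by $q(e^x)=\sum_Cc_CQ_C(-x)$. Then $[X(\lambda):F_\nu]=q(a_\lambda\overline a_\nu)$.

Weyl's character formula says that $a_\nu=a_{\rho_c}\ch F_\nu$. So for $V=F_\nu^*$, and hence for every finite-dimensional $\tu K$-module $V$,
\[
\dim(X(\lambda)\otimes V)^{\tu K}=q\bigl(a_{\rho_c}\overline a_{\rho_c}\ch F_\lambda\,\ch V\bigr).
\]
Take $V=F_\mu\otimes V'$ with $V'$ arbitrary. The right side is then symmetric in $\lambda$ and $\mu$, which proves the theorem.
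\end{proof}

\subsection{Real associated varieties}
Reciprocity turns the large $\tu K$-types of one member of a family into the lowest $\tu K$-types of distant members. These can be read off from their regular characters.

\begin{proposition}\label{p:disjoint}
The associated varieties of two different normalized families have no irreducible component in common.
\end{proposition}

\begin{proof}
Let $r$ be the real rank of $G$, and fix $\lambda\in\Lambda_0^+$. For a normalized family $X$ and a chamber $C$ put
\[
\Phi_C(X)=\overline C\cap\ker(1+\theta_C).
\]
This rational cone has dimension at most $r$. Let $C_0$ be a chamber at which $X$ is open, so that $\dim\Phi_{C_0}(X)=r$. We claim that
\begin{equation}\label{e:sandwich}
\Phi_{C_0}(X)\subseteq\Cone(X(\lambda))\subseteq\bigcup_C\Phi_C(X).
\end{equation}

Fix $\mu_0\in\Lambda_0\cap C_0$, and let $\mu=\mu_0+2\eta$ with $\eta\in P\cap\Phi_{C_0}(X)$. The character $e^{2\eta}=e^{\eta-\theta\eta}$ is trivial on $H_{C_0}\cap K$, so all these $X(\mu)$ have the same lowest $\tu K$-types. Hence one $\tu K$-type $V$ occurs in all the modules $X(\mu)\otimes F_\lambda\cong X(\lambda)\otimes F_\mu$. Then all these $F_\mu^*$ occur in $X(\lambda)\otimes V^*$, which gives the first inclusion.

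For the second, let $V$ be trivial if $\rho_c\in P$, and any genuine $\tu K$-type otherwise. Then each $\tu K$-type of $X(\lambda)\otimes V$ is $F_\mu^*$ for some $\mu\in\Lambda_0^+$. Such a $\mu$ lies in a chamber $C$. By reciprocity, $X(\mu)$ contains a constituent of the fixed module $(V\otimes F_\lambda)^*$. On the other hand, $X(\mu)$ is a constituent of a representation induced from a discrete series with Harish-Chandra parameter $\frac12(1+\theta_C)\mu$. By Frobenius reciprocity, this discrete series contains one of finitely many types of its maximal compact subgroup. Only finitely many discrete series do so. Thus $(1+\theta_C)\mu$ is bounded, and \eqref{e:sandwich} follows.

By \eqref{e:sandwich} and Lemma \ref{l:cone}, the cone of every real form of $\Or_\lambda$ has dimension $r$. Suppose that the associated varieties of $X$ and $X'$ share a component. Then $\Phi_C(X)\cap\Phi_{C'}(X')$ has dimension $r$ for some $C$ and $C'$. The two involutions have the same $(-1)$-eigenspace, so they are equal, and both Cartan subgroups are maximally split.

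A generic point $\nu$ of the intersection is orthogonal only to the imaginary roots. Every other root has, on both $C$ and $C'$, the sign that it has at $\nu$. The imaginary roots are compact, hence integral, so their signs on $C$ and $C'$ also agree. Therefore $C=C'$, and both families are open there. Their central characters agree, so (M4) gives $X=X'$.
\end{proof}

\begin{proposition}\label{p:enough}
There are at least as many normalized families as real forms of $\Or_\lambda$, for $\lambda\in\Lambda_0^+$.
\end{proposition}

\begin{proof}
The number of normalized families is the number of elements of $\Sm\lambda$ with a given central character in $\mathcal Z_\lambda$. We compare it with the first part of Table 1. For $Spin(2p,2p)$, $E_{7(7)}$ and $E_{8(8)}$, Theorem \ref{t:split} gives $4$, $2$ and $1$. In the other cases we apply Lemma \ref{l:lower}. The real roots of $H_S$ are the roots in the span of $S$.

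Let $G$ be Hermitian of real rank $r$, and let $\gamma_1,\dots,\gamma_r$ be strongly orthogonal roots of $\mf p^+$. If their span contained a root other than the $\pm\gamma_i$, then half the sum of four of them would be a root. It would have degree $2$ in the grading $\mf p^-+\mf k+\mf p^+$, which is impossible. Since $W_K$ preserves the roots of $\mf p^+$, the $r+1$ sets $\{\gamma_1,\dots,\gamma_k\}$, $0\le k\le r$, are even.

Let $G=Spin(2p,2q)$ with $p>q\ge2$, and write the noncompact roots as $\pm e_i\pm f_j$. The three sets
\[
\emptyset,\qquad\{e_1-f_1,\ e_1+f_1\},\qquad\{e_1-f_1,\dots,e_q-f_q\}
\]
are even. For the second, the product is $e_1^2-f_1^2$. For the third, $W(D_q)$ changes an even number of signs. No two are $W$-conjugate up to signs.

Let $G$ be $E_{6(2)}$, $E_{7(-5)}$ or $E_{8(-24)}$. The compact roots have a factor $\{\pm\beta\}$ of type $A_1$, and the noncompact roots are those with $\la\alpha,\beta^\vee\ra=\pm1$. In a subsystem of type $D_4$ containing $\beta$, choose orthogonal roots $\alpha_1,\alpha_2$ with $\la\alpha_i,\beta^\vee\ra=1$. An element of $W_K$ takes $\beta$ to $\pm\beta$. If it preserves $\{\pm\alpha_1,\pm\alpha_2\}$, it therefore changes both signs or neither. So $\emptyset$ and $\{\alpha_1,\alpha_2\}$ are even.
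\end{proof}

By the last two propositions, each normalized family has an irreducible associated variety, and each real form occurs for exactly one family. With Proposition \ref{p:fund} and Lemma \ref{l:norm}, this proves Theorem \ref{t:main} for simply laced groups of equal rank.

\section{The Map $\xi$ for the Remaining Groups}

All infinitesimal characters in this section are half-integral.

\subsection{Open families}
Let $G$ be not simply laced, or $Spin(u,v)$ with $u>v$ both odd. Fix a maximally split Cartan subgroup $H$ and a Weyl chamber $C$ coming from a minimal parabolic subgroup. For $Spin(u,v)$ with $u>v$ we use the standard chamber in coordinates $e_1,\dots,e_n$, where $e_1,\dots,e_v$ are the split coordinates. The metaplectic real simple roots form a diagram of type $A_l$. Here $l=v-1$ for $Spin(u,v)$, $l=1$ for $Sp(2n,\R)$, and $l=2$ for $F_4$ and $G_2$.

\begin{lemma}\label{l:upper}
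On a given coset $\Lambda$, at most two small families are open at $C$. If $l$ is even, at most one is.
\end{lemma}

\begin{proof}
The group $H$ is generated by $H^0$ and the elements $\alpha^\vee(-1)$ for real simple $\alpha$. This is clear for split groups. For a nonsplit spin group it holds for the image of $H$ in $SO(u,v)$, and the kernel $\{1,z\}$ of the covering of that image lies in $H^0$.

Fix $\overline\gamma\in\Lambda\cap C$. It determines $\Gamma$ on the inverse image of $H^0$. By (M2) and Theorem \ref{t:wall}(b), it also determines $\Gamma(\tu m_\alpha)$ for the nonmetaplectic real simple roots. So $\Gamma$ is given by an irreducible module over the twisted group algebra of $(\Z/2)^l$ with commutators (M3). The center of this algebra has dimension $2$ for odd $l$ and $1$ for even $l$.
\end{proof}

By Lemma \ref{l:open}, each class comes from a family open at $C$. Its coset $\Lambda$ is determined by the set of integral simple roots. The metaplectic real simple roots are nonintegral, while the imaginary and the nonmetaplectic simple roots are integral. This determines $\Lambda$ if $G$ is split.

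For a nonsplit spin group there remains the root $\beta=e_v-e_{v+1}$, together with $e_v+e_{v+1}$ if $u-v=2$. The circle in $H$ belonging to $e_n$ lies in a subgroup $Spin(3,1)$, which lifts to $\tu G$. Hence $2\lambda_n\in\Z$, and so $\Lambda\subset(\frac12\Z)^n$. Thus $\Lambda$ is determined by whether $\beta$ is integral.

\subsection{Two root lengths}\label{s:two}
Let $G$ be nonsplit of type $B$. We claim that $\beta$ is integral. If not, the roots $e_v-e_j$ with $j>v$ are all complex and nonintegral. Crossing their walls leads to a chamber in which the integral real root $e_v$ is simple. By Theorem \ref{t:wall} it satisfies the parity condition. The inverse Cayley transform through $e_v$ then gives a regular character with $\overline\gamma\in\Lambda$ for which $\beta$ is imaginary. It is compact, being a long root of $\mf{so}(u-v+1,1)$. This contradicts (M1).

So whenever $G$ is not simply laced, there are at most two classes if $l$ is odd, and at most one if $l$ is even. By the second part of Table 1, this bound equals the number of real forms of $\Or_\lambda$ for $\lambda\in\Lambda_0^+$.

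Lemma \ref{l:lower} provides a normalized family. If there is one real form, we are done. If there are two, they are interchanged by an automorphism of $G$. The boundary of $\Or_\lambda$ then has codimension $4(n-2k+1)$ in type $B$ and $2n$ in type $C$, so at least $4$, and the associated variety of the family is irreducible. Twisting by the automorphism gives a second class with the other associated variety. Its central characters are again those of discrete series, so it comes from a normalized family.

Thus all classes come from normalized families, and these correspond bijectively to the real forms. Lemma \ref{l:norm} now gives Theorem \ref{t:main} for these groups.

\subsection{Simply laced groups of unequal rank}
These are $SL(n,\R)$ with $n\ge3$, $E_{6(6)}$ and $Spin(2a+1,2b+1)$. Part (a) of Theorem \ref{t:main} is already proved, so we assume that $\Sm\lambda$ is nonempty. The next lemma uses restriction from type $B$, an idea of Loke and Savin \cite{LS1}.

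\begin{lemma}\label{l:restrict}
Let $G=Spin(2a+1,2b+1)$ with $a\ge b\ge1$. Some small representation with half-integral infinitesimal character and integral roots $D_{a+1}\times D_b$ has an irreducible associated variety.
\end{lemma}

\begin{proof}
Let $\pi'$ be a small representation of the cover of $G'=Spin(2a+2,2b+1)$ as in \S\ref{s:two}. Let $\lambda'$ be its infinitesimal character, $\Or'$ its orbit and $Y'$ its irreducible associated variety. Then $\Delta(\lambda')=B_{a+1}\times B_b$ and $\dim Y'=2b(a+1)$. The inverse image of $G$ in $\tu G'$ is $\tu G$, since $G$ contains a long real root subgroup.

The elements of $\overline{\Or'}$ have square zero in the standard representation, and no nonzero element of $\mf g^\perp\subset\mf g'$ does. So the projection of the cone $\overline{\Or'}$ to $\mf g$ is finite. It follows that $\pi'$ is finitely generated over $U(\mf g)$, and that its associated variety is the image $Y$ of $Y'$. Let $\pi$ be an irreducible quotient of the restriction of $\pi'$.

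The annihilator of $\pi'$ is also that of the simple highest weight module with dominant parameter $\lambda'$. By the same argument this module is finitely generated over $U(\mf g)$. It therefore lies in the category $\mathcal O$ of $\mf g$ and has finite length there. Since $\mf g$ and $\mf g'$ have the same weight lattice, it is killed by a product of maximal ideals of the center of $U(\mf g)$ attached to weights in $\lambda'+P$. The same product kills $\pi'$.

Hence $\pi$ has an infinitesimal character $\lambda\in\lambda'+P$, with $\Delta(\lambda)=D_{a+1}\times D_b$ and $d(\lambda)=2b(a+1)=\dim Y$. As $\AV(\pi)\subseteq Y$, \S\ref{s:av} shows that $\pi$ is small and $\AV(\pi)=Y$.
\end{proof}

\emph{Split groups.} For $SL(2m+1,\R)$ and $E_{6(6)}$, both $\Sm\lambda$ and $\mathcal P_\lambda$ have one element.

Let $G$ be $SL(2m,\R)$ or $Spin(2a+1,2a+1)$. By Section \ref{s:split}, $\Sm\lambda$ has four elements and $\Omega=\{1,w\}$ has order $2$. Moreover, each class contains one of the two Langlands quotients of minimal principal series at $\rho/2$. So there are two classes, each with two members in $\Sm\lambda$.

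The central characters of the two members differ by $e^{w\lambda-\lambda}$. Modulo $R$, the weight $w\lambda-\lambda$ is the $m$th fundamental weight for $SL(2m,\R)$, and $e_1$ for the spin group. So the two central characters are different exactly when $G=SL(2m,\R)$ with $m$ odd.

There is an outer automorphism $\sigma$ interchanging the two classes and also the two real forms of $\Or_\lambda$. For $SL(2m,\R)$ it is conjugation by a reflection, and for the spin group it exchanges the two factors of $\tu K$. It therefore suffices to show that one class has an irreducible associated variety. For the spin group this is Lemma \ref{l:restrict}. For $SL(2m,\R)$, one of the Langlands quotients at $\rho/2$ has $\tu K$-types
\[
(\tfrac12+2a_1,\dots,\tfrac12+2a_m),\qquad a_1\ge\dots\ge a_m\ge0,\quad a_i\in\Z
\]
(see \cite{Lu} and \cite[\S7.1]{Ts1}). Its cone is not $\sigma$-stable. By Lemma \ref{l:cone} its associated variety is not $\sigma$-stable either, so it is irreducible.

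\emph{The groups $Spin(2a+1,2b+1)$ with $a>b$.} Here $v=2b+1$ and $l$ is even. The integral root system is $D_{a+1}\times D_b$ if $\beta$ is integral, and $D_a\times D_{b+1}$ if not. These are different, so by Lemma \ref{l:upper} all of $\Sm\lambda$ belongs to one family $X$, open at $C$.

Suppose that $\beta$ is nonintegral. There is one real form, so we must show that the central character separates the elements of $\Sm\lambda$. If $w\in\Omega$ preserves the central character, then $w\lambda-\lambda$ is trivial on $z$ and so lies in $\Z^n$. Since $\Z^n/R$ has order $2$, there is at most one such $w\ne1$.

Let $w$ change the signs of $e_v$ and $e_n$. Then $w\lambda-\lambda\in\Z^n$. The walls separating $C$ from $wC$ are those of $e_v\pm e_j$ with $j>v$, and these roots are complex and nonintegral. So $w\in\Omega$, and $X$ is open at $wC$. Lemma \ref{l:upper} gives $X\circ w=X$. Thus $\xi$ is bijective.

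Suppose that $\beta$ is integral. Since $a+1\ne b$, the group $\Omega$ has order $2$, and $|\Sm\lambda|\le2$. On the fundamental Cartan subgroup take compact coordinates $e_1,\dots,e_a,f_1,\dots,f_b$ and a split coordinate $e_0$. For a regular character with infinitesimal character $\lambda$, (M1) shows that the factor $D_b$ of $\Delta(\lambda)$ consists of the roots in the $f_j$. So $\emptyset$ and $\{e_1-f_1,\dots,e_b-f_b\}$ are even.

By Lemma \ref{l:lower}, $\mathcal Z_\lambda$ has one element and $\Sm\lambda$ has two. They belong to one class, whose associated variety is irreducible by Lemma \ref{l:restrict}. Since $\Or_\lambda$ has two real forms, $\xi$ is two-to-one onto half of $\mathcal P_\lambda$.

This completes the proof of Theorem \ref{t:main}.

\section{$\tu K$-types at $\rho/2$}

Let $G$ be split of type $D_{2m}$, $E_6$, $E_7$ or $E_8$. Take $\mf h=\mf t+\mf a$ to be fundamental, and fix positive roots for $K$. A $\theta$-stable positive system $\Psi$ compatible with them is \emph{large} if its imaginary simple roots are noncompact. Let $\rho_\Psi$ be its half sum, and view $\theta$-fixed weights as elements of $\mf t^*$.

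In type $D$ the next theorem recovers the formulas in \cite[\S7.2]{Ts1}. For the pseudospherical representations it should be compared with \cite{LS2} and, in type $E_8$, with \cite{AHV} and \cite{BGM}.

\begin{theorem}
The elements of $\Sm{\rho/2}$ are indexed by the pairs $(\Psi,\kappa)$, with $\Psi$ large and $\kappa\in P^\theta/R^\theta$, in such a way that
\[
\pi(\Psi,\kappa)|_{\tu K}\cong\bigoplus_{\substack{\nu\in\kappa\\ \nu\ \Psi\text{-dominant}}}F_{\rho_\Psi/2+\nu}.
\]
\end{theorem}

\begin{proof}
We use the pseudospherical $\tu K$-types of split groups, listed in \cite[Table 1]{ABPTV}. Let $M$ be the intersection of $K$ with the split Cartan subgroup. A pseudospherical $\tu K$-type $\delta$ is irreducible under $\tu M$, and it is the lowest $\tu K$-type of the principal series induced from $\delta|_{\tu M}$. By the subquotient theorem, an irreducible representation with regular infinitesimal character contains $\delta$ exactly when it is the Langlands quotient of such a principal series. It then contains $\delta$ once.

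\emph{Types $D_{2m}$, $E_7$ and $E_8$.} Write an element of $\Sm{\rho/2}$ as $X(\lambda)$, with $X$ normalized and $\lambda\in\Lambda_0^+$. Then $\lambda$ is half the $\rho$ of a large chamber. By the list of simple integral roots in Section \ref{s:split}, $\lambda-\rho_c$ is the fundamental weight of $\tu K$ for the simple compact root of height $4$. So $F_\lambda$ is a half-spin representation of one factor of $Spin(2m)\times Spin(2m)$, the representation $\C^8$ of $SU(8)$ or its dual, or the representation $\C^{16}$ of $Spin(16)$. These and their duals are genuine and pseudospherical. In particular $\rho_c\in P$, so the genuine $\tu K$-types are the $F_\mu^*$ with $\mu\in\Lambda_0^+$.

Taking invariants in Theorem \ref{t:rec} gives
\[
[X(\lambda):F_\mu^*]=[X(\mu):F_\lambda^*].
\]
This number is $1$ if $\mu\in C_X$ and $F_\mu^*$ has the central character of $X(\lambda)$, and it is $0$ otherwise. Now $F_\mu^*=F_{-w_0\mu}$, where $w_0$ is the longest element of $W_K$. Let $\Psi$ be the positive system of the large chamber $-w_0C_X$. The points of $\Lambda_0$ in this chamber are the $\rho_\Psi/2+\nu$ with $\nu\in P$ dominant, and the central character fixes $\nu$ modulo $R$. By Proposition \ref{p:large}, each pair consisting of a large chamber and a genuine central character arises once.

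\emph{Type $E_6$.} Here $P^\theta=R^\theta$, there is one large $\Psi$, and $\Sm{\rho/2}$ has one element $\pi$. Put $\lambda=\rho_\Psi/2$. Restriction to $\mf t$ maps $\Delta$ onto a root system of type $F_4$ and preserves heights. Imaginary roots map bijectively to long roots, and complex roots map two-to-one to short roots. An imaginary root is compact exactly when its height is even.

Let $G'=F_{4(4)}$, and identify its compact Cartan subalgebra with $\mf t$ so that its compact roots are those of even height. The genuine weights of $\tu K$ and $\tu K'$ form the same coset $\Lambda_0$ of the weight lattice of $F_4$. The integral roots of this coset are the roots of $K$, of type $C_4$. Since $\rho_c=(4,3,2,1)$ is a weight of $K=Sp(4)/\{\pm1\}$, the genuine $\tu K$-types are the $F_\mu$ with $\mu\in\Lambda_0^+$.

Let $\mathcal D$ and $\mathcal D'$ be the fundamental families of $\tu G$ and $\tu G'$ attached to $\Psi$. Let $\mathcal Q$ and $\mathcal Q'$ be the generating series of the partition functions in their Blattner formulas \eqref{e:blattner}. For $G$ the partition function is formed with the positive $\mf t$-weights of $\mf p$. These are the corresponding weights for $G'$ together with the set $B$ of positive short roots of even height. Hence $\mathcal Q'=\pm b\,\mathcal Q$, where $b=\prod_{\beta\in B}(e^{\beta/2}-e^{-\beta/2})$.

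The sum $\sum_{w\in W(\lambda)}\sgn(w)e^{w\lambda}$ is the Weyl numerator, for $\Delta(\lambda)=A_5\times A_1$, of the two-dimensional representation of the factor $A_1$. Its restriction to $\mf t$ is therefore $b\,a'$, where $a'$ is the Weyl numerator of the pseudospherical representation $\C^2$ of $\tu K'=Sp(3)\times SU(2)$.

Thus $[(\Alt\mathcal D)(\lambda):F_\mu]$ is, up to a fixed sign, the constant term of $a'\,\overline a_\mu\mathcal Q'$. Likewise $[(\Alt\mathcal D')(\mu):\C^2]$ is the constant term of $a_\mu\overline{a'}\mathcal Q'$. Both $W_K$ and $W_{K'}$ contain $-1$, so these numbers agree up to a fixed sign.

By the proof of Lemma \ref{l:lower}, $(\Alt\mathcal D)(\lambda)$ is a nonzero multiple of $\pi$. Similarly $\Alt\mathcal D'$ is a nonzero multiple of the unique small family $X'$ of $\tu G'$ on $\Lambda_0$ (\S\ref{s:two}). Hence $[\pi:F_\mu]$ is a constant multiple of $[X'(\mu):\C^2]$. The latter is $0$ or $1$, and $\pi$ has a $\tu K$-type of multiplicity one, so the constant is $1$.

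The family $X'$ is open only at the chamber of $\Psi$, because this is the only chamber whose long simple roots are nonintegral. There the inducing representation is pseudospherical exactly when the elements $\tu m_\alpha$ of the short simple roots act trivially. By the parity condition, this means that $\la\mu,\alpha^\vee\ra$ is odd for both of these roots. So $F_\mu$ occurs in $\pi$ exactly when the values of $\mu$ on the coroots of the two long and two short simple roots are
\[
(\tfrac12+n_1,\ \tfrac12+n_2,\ 1+2n_3,\ 1+2n_4),\qquad n_i\in\Z_{\ge0}.
\]
These weights are the $\rho_\Psi/2+\nu$ with $\nu\in P^\theta$ dominant.
\end{proof}

\begin{thebibliography}{ABPTV}

\bibitem[A]{A} J. Adams, \emph{Nonlinear covers of real groups}, Int. Math. Res. Not. (2004), 4031--4047.

\bibitem[ABPTV]{ABPTV} J. Adams, D. Barbasch, A. Paul, P. Trapa and D. Vogan, \emph{Unitary Shimura correspondences for split real groups}, J. Amer. Math. Soc. 20 (2007), 701--751.

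\bibitem[AHV]{AHV} J. Adams, J.-S. Huang and D. Vogan, \emph{Functions on the model orbit in $E_8$}, Represent. Theory 2 (1998), 224--263.

\bibitem[AT]{AT} J. Adams and P. Trapa, \emph{Duality for nonlinear simply laced groups}, Compos. Math. 148 (2012), 931--965.

\bibitem[BT]{BT} D. Barbasch and W.-Y. Tsai, \emph{Representations associated to small nilpotent orbits for real Spin groups}, J. Lie Theory 28 (2018), 987--1042.

\bibitem[BV]{BV} D. Barbasch and D. Vogan, \emph{Weyl group representations and nilpotent orbits}, in Representation Theory of Reductive Groups, Progr. Math. 40, Birkh\"auser, 1983.

\bibitem[BGM]{BGM} P. Bravi, J. Gandini and A. Maffei, \emph{Projective normality of model varieties and related results}, arXiv:1304.6352.

\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

\bibitem[J]{J} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

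\bibitem[KV]{KV} A. Knapp and D. Vogan, \emph{Cohomological Induction and Unitary Representations}, Princeton University Press, 1995.

\bibitem[LS1]{LS1} H. Y. Loke and G. Savin, \emph{The smallest representations of nonlinear covers of odd orthogonal groups}, Amer. J. Math. 130 (2008), 763--797.

\bibitem[LS2]{LS2} H. Y. Loke and G. Savin, \emph{On the maximal primitive ideal corresponding to the model nilpotent orbit}, Int. Math. Res. Not. (2012).

\bibitem[LY]{LY} I. Losev and S. Yu, \emph{On Harish-Chandra modules over quantizations of nilpotent orbits}, arXiv:2309.11191.

\bibitem[Lu]{Lu} A. Lucas, \emph{Small unitary representations of the double cover of $SL(m)$}, Trans. Amer. Math. Soc. 360 (2008), 3153--3192.

\bibitem[SV]{SV} B. Speh and D. Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. 145 (1980), 227--299.

\bibitem[TZ]{TZ} D. Timashev and V. Zhgoon, \emph{Hamiltonian actions on symplectic varieties with invariant Lagrangian subvarieties}, arXiv:1109.5239.

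\bibitem[Ts1]{Ts1} W.-Y. Tsai, \emph{Some genuine small representations of a nonlinear double cover}, arXiv:1412.4274.

\bibitem[Ts2]{Ts2} W.-Y. Tsai, \emph{Lift of the trivial representation to a nonlinear double cover}, arXiv:2006.06369.

\bibitem[Ts3]{Ts3} W.-Y. Tsai, \emph{Lift of the trivial representation: the nonsplit type $D$ case}, arXiv:2609.23675.

\bibitem[V1]{V1} D. Vogan, \emph{Irreducible characters of semisimple Lie groups I}, Duke Math. J. 46 (1979), 61--108.

\bibitem[V2]{V2} D. Vogan, \emph{Associated varieties and unipotent representations}, in Harmonic Analysis on Reductive Groups, Progr. Math. 101, Birkh\"auser, 1991, 315--388.

\end{thebibliography}

\end{document}
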